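\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Binding of three identical fermions at a p-wave resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that three spin-polarized fermions interacting through any
single-well central potential form a $1^+$ trimer below three times
the energy of the lowest p-wave dimer. The potential may have an
arbitrary repulsive core and an arbitrary outer barrier, and the
factor of three is optimal. The first p-wave resonance of such a
potential is therefore always preceded by a Borromean trimer. We also
bound the binding energy from below using only the range of the
force, and we give a sufficient condition for binding in terms of the
two-body phase shift.
\end{abstract}

\maketitle

Ultracold fermions in a single spin state hardly interact, because
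they must collide in odd partial waves and are kept apart by a
centrifugal barrier. Regal, Ticknor, Bohn, and Jin overcame this with
a p-wave Feshbach resonance in $^{40}$K \cite{Regal}. They found that
three-body loss grows along with the elastic cross section, and they
singled out three-body physics on resonance as the problem to be
understood. The loss has since been described by scaling laws
\cite{Suno}, by a cascade through the quasi-bound dimer
\cite{Waseem}, and by an effective field theory containing a
three-body state \cite{Schmidt}.

A basic question is whether the three atoms bind. There is no p-wave
Efimov effect to guarantee that they do \cite{Nishida}, and the
existing answers come from solving particular models. Jona-Lasinio,
Pricoupenko, and Castin discovered trimers of symmetry $L^\Pi=1^\pm$
in a two-channel model, for sufficiently broad resonances \cite{JPC}.
Levinsen, Cooper, and Gurarie also found a critical resonance
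strength, and they pointed out that a trimer makes a gas of dimers
unstable \cite{LCG}. Chen and Greene computed $1^\pm$ trimers and the
positions of their recombination resonances for Lennard-Jones
potentials \cite{Chen}. To our knowledge, binding has not been proved
for any general class of interactions with a repulsive core. The core
is a real obstacle: even for bosons, a wide core nearly closes the
window in which three particles bind while two do not \cite{Mosz}.

In this Letter we prove that the $1^+$ trimer exists for every
single-well potential with a p-wave dimer or threshold state. We use
two older ideas. One is the interdimensional degeneracy known from
two-electron atoms \cite{Herrick}, which turns our problem into one
of bosons in five dimensions. The other is to compare the three-body
and two-body energies using a product of pair wave functions. Bruch
and Sawada gave sufficient conditions for such a comparison for
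bosons in three dimensions \cite{Bruch}. The new step is a
five-dimensional inequality, Eq.~(\ref{key}), that controls the sign
and size of the three-body kinetic term.

We set $\hbar=m=1$ and remove the center of mass from
\begin{equation}
H=-\frac12\sum_{i=1}^3\nabla_i^2+\sum_{i<j}V(r_{ij}).
\end{equation}
The potential may have a hard core of radius $r_c\ge0$. It is bounded
below, locally bounded for $r>r_c$, and $O(r^{-6})$ at large $r$. We
call $V$ a \emph{single well at energy} $E$ if there are radii
$0\le r_-\le r_+\le\infty$ such that $V\le E$ between them and
$V\ge E$ elsewhere. Lennard-Jones, Morse, and hard-core van der Waals
potentials are single wells at every $E\le0$. Let $E_2$ be the energy
of the lowest p-wave dimer. We include the first p-wave resonance,
where $E_2=0$ and the dimer is still normalizable. Let $E_3$ be the
bottom of the spectrum for three fermions with $L^\Pi=1^+$.

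Our main result is that, if $V$ is a single well at $E_2\le0$, then
\begin{equation}
E_3<3E_2 .
\label{main}
\end{equation}
The three-fermion continuum starts at $E_2$ by the Hunziker--van
Winter--Zhislin theorem \cite{RS}, so $E_3$ belongs to a bound state.
We also prove the stronger bound
\begin{equation}
E_3\le 3E_2-\frac{c}{b^2},
\label{gap}
\end{equation}
with $c=3/100$ if $V\ge0$ for $r>b$, and with $c=1/54$ if only
$V\ge-5/(4r^2)$ there. A tail $-C_6/r^6$ meets the second condition
beyond $1.9\,r_{\rm vdW}$, where $r_{\rm vdW}=C_6^{1/4}/2$.

A third result covers the side of the resonance that has no dimer or
threshold state. Suppose that $V=0$ for $r>b$, and let $\delta(k)$ be
the p-wave phase shift. Let $k$ be the smallest positive root of
$\sin[kb+\delta(k)]=0$. If $V$ restricted to $r<b$ is a single well
at $k^2$, then
\begin{equation}
E_3\le 3\left(k^2-\frac{1}{100\,b^2}\right).
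\label{phase}
\end{equation}
Thus elastic scattering data with $kb<1/10$ guarantee a trimer.

We begin with the pair. A p-wave function $zf(r)$ of energy $E$
satisfies
\begin{equation}
(r^4f')'=r^4(V-E)f,
\label{radial}
\end{equation}
which is the s-wave equation in five dimensions. For the lowest
dimer, $f$ is nonnegative and bounded, and it has finite norm and
energy in $\mathbb R^5$. At resonance it falls off as $r^{-3}$.

For a single well this $f$ is \emph{unimodal}: it is nondecreasing up
to some radius, possibly zero, and nonincreasing afterwards. To see
this, put $j=r^4f'$. For $r<r_-$ the function $j$ is nondecreasing. A
negative value would therefore persist inwards, and $f$ would either
diverge at the origin or fail to vanish at the hard core. For $r>r_+$
the function $j$ is again nondecreasing, and a positive value would
prevent $f$ from decaying. Between $r_-$ and $r_+$ it is
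nonincreasing. Hence $j$ changes sign at most once, from positive to
negative.

For three atoms we write $\Psi=\omega F$, where $F$ is a symmetric
function of the three distances and
\begin{equation}
\omega=\hat{\bf z}\cdot({\bf r}_1\times{\bf r}_2
+{\bf r}_2\times{\bf r}_3+{\bf r}_3\times{\bf r}_1).
\end{equation}
This $\Psi$ is antisymmetric and has $L^\Pi=1^+$. Since $\omega$ is
harmonic, integration by parts gives
$\int|\nabla\Psi|^2=\int\omega^2|\nabla F|^2$. Denote the squared
distances by $A,B,C$, and let
\begin{equation}
\lambda=2(AB+BC+CA)-A^2-B^2-C^2 .
\end{equation}
This is 16 times the squared area of the triangle. We write
$\lambda_\pm=\max(\pm\lambda,0)$.

In $d$ dimensions the volume element is proportional to
$\lambda^{(d-3)/2}dA\,dB\,dC$ on $\lambda>0$. The average of
$\omega^2$ over orientations is proportional to $\lambda$, and
$|\nabla F|^2$ has the same expression in every dimension. The mean
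energy of $\Psi$ therefore equals that of $F$, regarded as a state of
three bosons in $\mathbb R^5$.

Now take $F=f(r_{12})f(r_{13})f(r_{23})$. Here $f\ge0$ may be any
bounded radial function of finite norm and energy in $\mathbb R^5$
that obeys
\begin{equation}
(-\nabla^2+V)f\le Ef .
\label{sub}
\end{equation}
Put $\rho=f^2$, and let $\Phi=\rho*\rho$ be its convolution with
itself. Then $\langle F|F\rangle=\int\rho\Phi$, and
\begin{equation}
\langle F|H|F\rangle=3\!\int(|\nabla f|^2+V\rho)\Phi
+\frac34\!\int\nabla\rho\cdot\nabla\Phi .
\end{equation}
The last term collects the cross products of the two gradients acting
on each atom. Multiplying Eq.~(\ref{sub}) by $f\Phi$ and integrating
shows that the first integral is at most
$E\int\rho\Phi-\frac12\int\nabla\rho\cdot\nabla\Phi$. In terms of the
Fourier transform $\hat\rho(\xi)$, the variational principle gives
\begin{equation}
E_3\le3E-\frac34\,
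\frac{\int\xi^2\hat\rho^3\,d^5\xi}{\int\hat\rho^3\,d^5\xi}
=3E-\frac{3T}{2N}.
\label{var}
\end{equation}
In the last expression, and from here on, $\rho$ is regarded as a
function of the squared distance, and
\begin{align}
N&=\int\lambda_+\,\rho(A)\rho(B)\rho(C)\,dA\,dB\,dC,\\
T&=\int\rho(A)\,Q_A[\rho]\,dA,\\
Q_A[\sigma]&=\int\lambda_+(B+C-A)\,\sigma'(B)\sigma'(C)\,dB\,dC .
\end{align}
These follow from
$\nabla\rho({\bf x})\cdot\nabla\rho({\bf x}')
=2(B+C-A)\rho'(B)\rho'(C)$, with $B=x^2$, $C=x'^2$, and
$A=|{\bf x}-{\bf x}'|^2$.

The sign of $T$ is not automatic. Integration by parts writes $T$ as
the integral of $\rho(A)\rho(B)\rho(C)$ against
$2(A+B+C)\theta(\lambda)-32ABC\,\delta(\lambda)$, where $\theta$ and
$\delta$ are the step and Dirac functions. Collinear configurations
thus contribute negatively, and they dominate if $\rho$ consists of
two thin shells with radii in the ratio $1:2$. We claim that for
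every unimodal $\rho$,
\begin{equation}
T\ge\int_0^\infty G_\rho(s)^3\,ds,\qquad
G_\rho(s)=\int_s^{4s}\rho(A)\,dA .
\label{key}
\end{equation}
In particular $T>0$, and Eq.~(\ref{main}) follows from
Eq.~(\ref{var}).

To prove Eq.~(\ref{key}) we first establish a quadratic inequality.
Let $\sigma\ge0$ be bounded, locally absolutely continuous, and
unimodal, with bounded support. If $\sigma$ attains its maximum at
$A>0$, then
\begin{equation}
Q_A[\sigma]\ge\int_{A/4}^{A}G_\sigma(s)^2\,ds .
\label{quad}
\end{equation}
Both sides scale in the same way, so we take $A=1$. In the variables
$X=B-1$ and $Y=C-1$, the kernel of $Q_1$ is
\begin{align}
h(X,Y)&=(1+X+Y)\,\lambda_+,\nonumber\\
\lambda&=3+2X+2Y-(X-Y)^2 .
\end{align}
On the axis, $h(X,0)=3+X(5+X-X^2)$ for $-1\le X\le3$, and $h(X,0)=0$
for $X\ge3$.

Extend $\sigma$ by zero to $B<0$, and let $d\mu(X)=|d\sigma|$. A jump
at $B=0$ does not affect $Q_1$, because $h$ vanishes there.
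Unimodality gives $d\sigma=-\sgn X\,d\mu$, and this signed measure
has total mass zero. We may therefore subtract functions of one
variable from $h$. This gives $Q_1=\iint\kappa\,d\mu\,d\mu$, with
\begin{multline}
\kappa(X,Y)=\sgn(XY)\,[h(X,Y)\\-h(X,0)-h(0,Y)+3].
\end{multline}
We split $\mu$ at $X=2$ and define
\begin{equation}
p=\int_{X\le2}|X|\,d\mu,\qquad q=\int_{X>2}d\mu .
\end{equation}

First let $X,Y\le2$. Expanding the polynomials gives
\begin{multline}
\kappa=|XY|(6+X+Y)\\+\sgn(XY)(1+X+Y)\,\lambda_- .
\end{multline}
We show that $\kappa\ge3|XY|$. If $X,Y\ge0$, this is immediate. If
$X,Y\le0$, the last term can be negative only when $B+C<1$. Since
$\lambda=4BC-(1-B-C)^2$, its magnitude is then at most
\begin{equation}
(1-B-C)^3\le(1-B)(1-C)=XY .
\end{equation}
Hence $\kappa\ge XY(5+X+Y)\ge3XY$. If $X\le0\le Y$, then $B\le1$ and
$-\lambda=(Y-B)^2-4B\le Y^2-2BY-3B$. Multiplying by $1+X+Y=Y+B$ and
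using $Y+3\ge Y^2$, we find
\begin{equation}
-(Y+B)\lambda\le Y^3-BY(Y+3)\le|X|Y^3 .
\end{equation}
Hence $\kappa\ge|X|Y(6+X+Y-Y^2)\ge3|X|Y$. This region contributes at
least $3p^2$ to $Q_1$.

Next let $X\le2<Y$. Here $h$ is nondecreasing in $X$, because
$\partial_X\lambda=2(1+Y-X)>0$ and $1+X+Y>0$. Therefore
$\sgn X\,[h(X,Y)-h(0,Y)]\ge0$, and
\begin{equation}
\kappa\ge-|X|(5+X-X^2)\ge-\tfrac{21}{4}|X| .
\end{equation}
This region and its mirror image contribute at least
$-\frac{21}{2}pq$.

Finally let $X,Y>2$, where $h\ge0$. Let $q_n$ be the mass of $\mu$ in
$(2n,2n+2]$ for $n\ge1$, and put $q'=q-q_1$. If $X$ and $Y$ both lie
in the $n$th interval, then $|X-Y|\le2$, and so
$\lambda\ge3+4\min(X,Y)$. It follows that
\begin{equation}
h\ge h_n=(8n+3)(4n+1)\ge32(n-\tfrac15)(n+\tfrac45).
\end{equation}
Thus $h_1=55$, and a telescoping sum gives $\sum_{n\ge2}1/h_n<1/57$.
By the Cauchy--Schwarz inequality, $\sum_{n\ge2}h_nq_n^2\ge57q'^2$.
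Moreover, $h(X,0)$ is at most 9 on the first interval and vanishes on
the others. This region therefore contributes at least
\begin{multline}
55q_1^2+57q'^2-18q_1q+3q^2\\
=21q^2+(19q_1^2-54q_1q'+39q'^2)\ge21q^2,
\end{multline}
where the last step uses $27^2<19\times39$.

Adding the three regions, we obtain
\begin{equation}
Q_1\ge3p^2-\tfrac{21}{2}pq+21q^2\ge\tfrac34(p^2+3pq+3q^2).
\label{pq}
\end{equation}
The two quadratic forms differ by $\frac34(3p^2-17pq+25q^2)$, which
is nonnegative because $17^2<300$. Now $\sigma$ is the superposition,
with weight $d\mu(X)$, of the indicator functions of the intervals
between $1$ and $1+X$. For $\frac14\le s\le1$ this gives
$G_\sigma(s)\le p+(4s-1)q$. The square of this bound integrates to
the right side of Eq.~(\ref{pq}), which proves Eq.~(\ref{quad}).

We pass to Eq.~(\ref{key}) by building up $\rho$ in horizontal
layers. Suppose first that $\rho$ has bounded support, and let
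$\sigma_t=\min(\rho,t)$. The Fourier expression in Eq.~(\ref{var})
shows that $T$ comes from a symmetric trilinear form. In position
space this form is bounded by a constant times
$\|\rho_1\|_1\|\nabla\rho_2\|_2\|\nabla\rho_3\|_2$, with norms in
$\mathbb R^5$. The map $t\mapsto\sigma_t$ is Lipschitz in $L^1$, its
right derivative is the indicator function of $\{\rho>t\}$, and
$\nabla\sigma_t$ is continuous in $L^2$. Differentiating
$T[\sigma_t]$ and integrating over $t$ therefore gives
\begin{equation}
T=3\int_0^\infty dt\int_{\rho(A)>t}Q_A[\sigma_t]\,dA .
\end{equation}
Every $A$ in the inner integral is a maximum of $\sigma_t$, so
Eq.~(\ref{quad}) applies. The length of
$\{A\in[s,4s]:\rho(A)>t\}$ is $\partial_tG_{\sigma_t}(s)$. Exchanging
the order of integration yields
\begin{equation}
T\ge\int_0^\infty\!ds\int_0^\infty\!dt\;
3G_{\sigma_t}^2\,\partial_tG_{\sigma_t}
=\int_0^\infty G_\rho^3\,ds .
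\end{equation}
For unbounded support we apply this to $\max(\rho-\epsilon,0)$ and
let $\epsilon\to0$. The left side converges by the same norm bound,
and the right side converges monotonically. This completes the proof
of Eqs.~(\ref{key}) and (\ref{main}).

For Eq.~(\ref{gap}) we need an upper bound on $N$. Its two hypotheses
both read $V\ge-\beta(3-\beta)/r^2$ for $r>b$, with $\beta=3$ or
$\beta=5/2$. They imply that $r^\beta f$ is nonincreasing for $r>b$.
Indeed, by Eq.~(\ref{radial}) the function
$W=r^{4-2\beta}(r^\beta f)'$ obeys
\begin{equation}
W'=r^{4-\beta}\left[V-E_2+\frac{\beta(3-\beta)}{r^2}\right]f\ge0 .
\end{equation}
A positive value of $W$ would keep $f$ above a positive multiple of
$r^{\beta-3}$ at large $r$, and $f$ would not be normalizable.

Set $b=1$ and write $G=G_\rho$. The equilateral triangle has the
largest area for a given product of sides, so
$\lambda\le3(ABC)^{2/3}$. With $\gamma=\frac32(1-4^{-2/3})$, this
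gives
\begin{equation}
N\le3\Big(\int A^{2/3}\rho\,dA\Big)^3
=\frac{3}{\gamma^3}\Big(\int_0^\infty s^{-1/3}G\,ds\Big)^3 .
\label{norm}
\end{equation}
By H\"older's inequality, the part of the last integral with $s<1$ is
at most $2^{2/3}(\int_0^1G^3)^{1/3}$.

For $s>1$ the function $u=s^{\beta-1}G$ is nonincreasing. Its mean
with the probability density $(\beta-\frac53)s^{2/3-\beta}$ is thus
at most its mean with the steeper density $(3\beta-4)s^{3-3\beta}$.
The latter mean is at most the cube root of the corresponding mean of
$u^3$. Hence
\begin{gather}
\int_1^\infty s^{-1/3}G\,ds\le
K^{2/3}\Big(\int_1^\infty G^3\,ds\Big)^{1/3},\\
K=(3\beta-4)^{1/2}(\beta-\tfrac53)^{-3/2}.\nonumber
\end{gather}
We combine the two parts with H\"older's inequality for sums and then
use Eqs.~(\ref{key}) and (\ref{norm}). The result is
\begin{equation}
N\le\frac{3(2+K)^2}{\gamma^3}\,T .
\end{equation}
Here $\gamma^3>0.74$, while $K<1.46$ for $\beta=3$ and $K<2.46$ for
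$\beta=5/2$. Thus $N\le50T$ and $N\le81T$, respectively. Inserting
these in Eq.~(\ref{var}) and restoring $b$ proves Eq.~(\ref{gap}).

To obtain Eq.~(\ref{phase}), let $f$ be the lowest eigenfunction of
Eq.~(\ref{radial}) on $r<b$ with the boundary condition $(r^3f)'=0$
at $b$. Its eigenvalue $E$ is the lowest $R$-matrix level of the
pair. Continue $f$ as $f(b)(b/r)^3$ outside, where it is then
harmonic in $\mathbb R^5$. The pair energy of the continued function
is $E\int_{r<b}f^2$. Since there is no dimer or threshold state, we
must have $E>0$, and so Eq.~(\ref{sub}) holds everywhere.

The argument following Eq.~(\ref{radial}) shows that this $f$ is
unimodal, now with $j(b)<0$ in place of decay at infinity. The bound
for $\beta=3$ then gives $E_3\le3E-3/(100b^2)$. It remains to
identify $E$. For $r\ge b$ the scattering solution $f_k$ at energy
$k^2$ satisfies
\begin{equation}
r^2f_k\propto\frac{\sin(kr+\delta)}{kr}-\cos(kr+\delta),
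\end{equation}
so that $(r^3f_k)'\propto r\sin(kr+\delta)$. The boundary condition
holds exactly when $\sin(kb+\delta)=0$, and $E$ corresponds to the
smallest positive root. This proves Eq.~(\ref{phase}).

The factor of three in Eq.~(\ref{main}) cannot be increased. For a
bounded continuous single well $gV$ with $g\to\infty$, one has
$E_2/(g\min V)\to1$, while $E_3\ge3g\min V$. Hence $E_3/E_2\to3$.

We make no such claim for the constants $c$, and for a given
potential Eq.~(\ref{var}) can be far stronger. Consider
$f^2=r^2(5+r^2)/(1+r^2)^5$. This is the threshold state of
$V=(f''+4f'/r)/f$, which has a repulsive core $4/r^2$ and a van der
Waals tail $-140/r^6$. Writing $f^2=w^3+3w^4-4w^5$ with
$w=1/(1+r^2)$, one finds
$\hat\rho\propto(15+3\xi-\xi^2)e^{-\xi}$. The integrals in
Eq.~(\ref{var}) are elementary and give
\begin{equation}
E_3\le-\frac34\times\frac{27977}{9489}
<-\frac{6.5}{r_{\rm vdW}^2}.
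\end{equation}

These results have three consequences for a resonant gas. The first
is that the trimer reaches threshold strictly before the dimer does.
Let a single well $gV$ have its first p-wave resonance at $g=1$. Our
trial state has negative energy there, and so it also has negative
energy for slightly smaller $g$. In the other direction, $H$ is the
sum of the three pair operators $-\frac23\nabla_{ij}^2+gV(r_{ij})$.
Each is nonnegative on odd functions for $g\le\frac23$, as in the
Hall--Post argument of Ref.~\cite{RF}. The trimer therefore appears
at a coupling $\frac23\le g_3<1$. Such a crossing is expected to
produce a recombination peak separate from the two-body resonance
\cite{JPC,Chen}.

The second is that the reaction
$\text{dimer}+\text{dimer}\to\text{trimer}+\text{atom}$ is exothermic
for the lowest dimer at every binding energy. Under the hypotheses of
Eq.~(\ref{gap}) it releases at least $|E_2|+c/b^2$. No reshaping of a
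single well can close the decay channel of Ref.~\cite{LCG}.

The third is that narrowness alone does not remove the trimer. A high
outer barrier within $r<b$ makes a shape resonance arbitrarily narrow
but leaves Eq.~(\ref{gap}) unchanged. The absence of trimers at
narrow two-channel resonances \cite{JPC,LCG} therefore cannot be
inferred from the scattering volume and effective range alone.

This comparison also marks the limits of our proof, which concerns a
single channel and its lowest p-wave level. The resonances of
$^{40}$K and $^6$Li involve closed channels and deep dimers. Our
bounds apply to them only through single-channel model potentials,
and we have not calculated their loss rates. Whether
Eq.~(\ref{main}) holds for all potentials with several wells remains
open.

In conclusion, three identical fermions in a single-well potential
bind more than three times as strongly as two do, whatever the core
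or outer barrier. The $1^+$ trimer found in model calculations is
thus a general feature of the first p-wave resonance of these
potentials. A resonant p-wave gas free of this state requires an
interaction outside this class, such as one dominated by a closed
channel.

\begin{thebibliography}{99}

\bibitem{Regal} C. A. Regal, C. Ticknor, J. L. Bohn, and D. S. Jin,
Phys. Rev. Lett. {\bf 90}, 053201 (2003).

\bibitem{Suno} H. Suno, B. D. Esry, and C. H. Greene,
Phys. Rev. Lett. {\bf 90}, 053202 (2003).

\bibitem{Waseem} M. Waseem, J. Yoshida, T. Saito, and T. Mukaiyama,
arXiv:1905.12215.

\bibitem{Schmidt} M. Schmidt, H.-W. Hammer, and L. Platter,
arXiv:1911.05749.

\bibitem{Nishida} Y. Nishida, Phys. Rev. A {\bf 86}, 012710 (2012).

\bibitem{JPC} M. Jona-Lasinio, L. Pricoupenko, and Y. Castin,
Phys. Rev. A {\bf 77}, 043611 (2008).

\bibitem{LCG} J. Levinsen, N. R. Cooper, and V. Gurarie,
Phys. Rev. Lett. {\bf 99}, 210402 (2007).

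\bibitem{Chen} Y.-H. Chen and C. H. Greene, arXiv:2408.08993.
For numerical results in two dimensions, see A. G. Volosniev,
D. V. Fedorov, A. S. Jensen, and N. T. Zinner, arXiv:1312.6535.

\bibitem{Mosz} S. Moszkowski, S. Fleck, A. Krikeb, L. Theu{\ss}l,
J.-M. Richard, and K. Varga, arXiv:nucl-th/0003026.

\bibitem{Herrick} D. R. Herrick and F. H. Stillinger,
Phys. Rev. A {\bf 11}, 42 (1975). For general three-body systems, see
arXiv:physics/0301027.

\bibitem{Bruch} L. W. Bruch and K. Sawada,
Phys. Rev. Lett. {\bf 30}, 25 (1973).

\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern
Mathematical Physics IV} (Academic, New York, 1978), Sec.~XIII.5.

\bibitem{RF} J.-M. Richard and S. Fleck,
Phys. Rev. Lett. {\bf 73}, 1464 (1994).

\end{thebibliography}

\end{document}
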